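# Bounded motions of a rolling disk and of other bodies of revolution on horizontal and inclined planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a heavy convex body of revolution with an analytic profile, for example a disk, rolling without slipping. On a horizontal plane almost all its trajectories are bounded, with exactly one exception: a ball centred at its centre of mass. The proof rests on the nondegeneracy of the three frequencies of motion. Outside a set of small measure, boundedness survives mirror-symmetric perturbations of the body. On an inclined plane most motions remain at a bounded height if the slope is small. For the disk and many other bodies this holds at any slope when the initial velocities are large.

## 1. Introduction

S. A. Chaplygin (1897) integrated the equations of a heavy body of revolution rolling on a horizontal plane [1]; see [2] for a modern account. Much of the later qualitative work concerns the inclination of the disk. S. N. Kolesnikov [3] proved that it almost never falls flat. V. V. Kozlov [4] and A. A. Afonin and Kozlov [5] obtained analogous results for an inclined plane and for an asymmetric disk. R. Cushman and J. J. Duistermaat [6] described the motions close to a fall.

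The path of the body on the plane was studied by N. K. Moshchuk [7]. He found that this path is bounded unless the frequencies of precession and nutation satisfy a resonance $\omega_\psi+n\omega_\theta=0$. A. V. Borisov, I. S. Mamaev and A. A. Kilin [8] computed these frequencies for the disk and concluded that almost all its trajectories are bounded.

This conclusion requires that no resonance hold identically on a family of tori. In [8] that point is supported by numerical graphs for particular parameters. It is a real restriction, since for the Chaplygin ball most trajectories are unbounded [9].

In this paper we prove that the three frequencies satisfy no identical linear relation for any analytic body of revolution other than the centred ball (Theorem 1). This proves the assertion of [8] for all moments of inertia, extends it from the disk to all such bodies, and identifies the only exception (Theorem 2). The assertion also follows for generic smooth bodies of revolution.

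We then leave the integrable problem. Most trajectories remain bounded for nearby bodies that have only a plane of symmetry, and on a slightly inclined plane most motions never descend (Theorem 3). For a class of bodies containing the disk, the restriction on the slope can be removed (Theorem 4).

The reduction in Sections 2.2 and 2.4 is classical [1, 7]. The passage to small oscillations in Section 3.2 follows the usual proof of Bertrand's theorem. KAM theory was already applied to rolling bodies in [7], as reported in [8], and its reversible version was used for other nonholonomic systems in [10]. The absence of vertical drift is known for a ball in a vertical cylinder [11].

## 2. Rolling of a convex body on a plane

### 2.1. Equations of motion

Let the mass equal 1. Denote by $\boldsymbol\gamma$ the unit normal to the plane, by $\mathbf g$ the gravity vector, and by $\zeta(\boldsymbol\gamma)$ the distance from the centre of mass to the plane. Extend $\zeta$ homogeneously with degree one. The vector from the centre of mass to the contact point is then $\boldsymbol\rho=-\nabla\zeta$. In the body axes [2],

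$$
\dot{\mathbf M}=\mathbf M\times\boldsymbol\omega+\dot{\boldsymbol\rho}\times(\boldsymbol\omega\times\boldsymbol\rho)+\mathbf g\times\boldsymbol\rho,\qquad
\mathbf M=\mathbf I\boldsymbol\omega+\boldsymbol\rho\times(\boldsymbol\omega\times\boldsymbol\rho). \tag{1}
$$

As usual, the constraint is bilateral. With the kinematic equations, (1) is a closed system on $SO(3)\times\mathbb R^3$. We measure initial conditions by the product of Haar and Lebesgue measures.

The centre of mass has velocity $\mathbf v=\boldsymbol\rho\times\boldsymbol\omega$, and we write $Z=X+iY$ for its projection to the plane. The contact point stays within a bounded distance of $Z$.

### 2.2. A body of revolution and the reduction to one degree of freedom

Let $\theta,\varphi,\psi$ be the Euler angles. We write $s=\sin\theta$ and $c=\cos\theta$, and a prime means $d/d\theta$.

By an *analytic body of revolution* we mean a convex axisymmetric body with central moments of inertia $I_1=I_2$ and $I_3$, for which $\zeta=z(\theta)$ is positive and real-analytic on $(0,\pi)$. No regularity is assumed at the poles. Thus the disk, $z=Rs$, and the convex hull of a torus, $z=Rs+R_0$, are included. The function $z$ is constant only for a ball centred at its centre of mass.

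For now the plane is horizontal: $\mathbf g=-g\boldsymbol\gamma$ with $g\ge0$. Direct $\mathbf e_1$ along the line of nodes and $\mathbf e_3$ along the axis, and put $\mathbf e_2=\mathbf e_3\times\mathbf e_1$. In this frame

$$
\boldsymbol\gamma=(0,s,c),\qquad \boldsymbol\omega=(p,q,r),\qquad p=\dot\theta,\quad q=s\dot\psi,\quad r=\dot\varphi+c\dot\psi .
$$

The frame itself rotates with velocity $(p,q,qc/s)$. We have $\boldsymbol\rho=(0,-a,-b)$, where

$$
a=zs+z'c,\quad b=zc-z's,\qquad\text{so that}\qquad z=as+bc,\quad z'=ac-bs. \tag{2}
$$

Here $a\ge0$ is the distance from the contact point to the axis, and $a,b,z,z'$ are bounded. Also $a'=(z+z'')c$ and $b'=-(z+z'')s$, with $z+z''\ge0$.

Put $\sigma=\dot\psi=q/s$ and $u=bq-ar$. Then $\mathbf v=(u,-bp,ap)$, and the $\mathbf e_1$-component of the reaction is $F=\dot u+z\sigma p$. The balance of angular momentum about the centre of mass gives

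$$
I_1\dot q=p(I_3r-I_1qc/s)-bF,\qquad I_3\dot r=aF .
$$

Solving these equations shows that $\dot q$, $\dot r$ and $F=pf$ are proportional to $p$. We obtain Chaplygin's linear system

$$
I_1q'=I_3r-I_1qc/s-bf,\qquad I_3r'=af,\qquad f=u'+z\sigma, \tag{3}
$$

in which

$$
Jf=I_3\big[I_1(a+b')q+(I_3b-I_1a')r\big],\qquad J=I_1I_3+I_1a^2+I_3b^2. \tag{4}
$$

The value $C=(C_1,C_2)$ of a solution $(q,r)$ at $\theta=\pi/2$ is a pair of first integrals. From now on $q,r,u,\sigma$ are linear forms in $C$ depending analytically on $\theta$. The energy integral is

$$
\tfrac12\mu p^2+V=h,\qquad V=Q_\theta(C)+gz(\theta), \tag{5}
$$

where $\mu=I_1+z^2+z'^2$ and $Q_\theta=\tfrac12(I_1q^2+I_3r^2+u^2)$. Thus $\theta$ moves as in a natural system with one degree of freedom and potential $V$.

### 2.3. Properties of the linear system

Introduce the linear form

$$
N=I_3rs-I_1qc-zu=Dr-(I_1c+zb)q,\qquad D=I_3s+za>0 .
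$$

The forms $\sigma$ and $N$ are independent for every $\theta$. By (2) and (3),

$$
Q'=q(I_3r-I_1qc/s-bf)+arf+u(f-z\sigma)=\sigma N, \tag{6}
$$

$$
N'=(as+bc-z)f+I_1q/s+z^2\sigma-z'u=(I_1+z^2)\sigma-z'u. \tag{7}
$$

By (4), the trace of system (3) is $-c/s-J'/(2J)$, so its Wronskian is $\mathrm{const}/(s\sqrt J)$. The form $2Q$ has determinant $J$ in the variables $q,r$. Hence

$$
\det Q_\theta=\frac{\mathrm{const}}{s^2},\qquad
W:=\det\frac{\partial(\sigma,N)}{\partial(C_1,C_2)}=\mathrm{const}\,\frac{D}{s^2\sqrt J}, \tag{8}
$$

with positive constants. Since $D\ge I_3s$, both quantities tend to infinity at the poles.

Write the linear system as

$$
\sigma'=A_{11}\sigma+A_{12}N,\qquad N'=A_{21}\sigma+A_{22}N .
$$

Then $A_{11}+A_{22}=W'/W$, and

$$
Q''=A_{21}\sigma^2+\frac{W'}{W}\,\sigma N+A_{12}N^2. \tag{9}
$$

Setting $q=0$ in (3) and (4) gives

$$
A_{12}=\frac{I_3(I_3+a^2+ba')}{JDs}. \tag{10}
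$$

In particular $A_{12}(\pi/2)>0$, because $a'(\pi/2)=0$.

When $N=0$ we have $u=\sigma s(I_3bs-I_1ac)/D$. So (7) gives

$$
A_{21}=I_1+z^2-z's(I_3bs-I_1ac)/D .
$$

Using (2), this can be rearranged in two ways:

$$
DA_{21}=I_1I_3s+az^3+I_1a(zc^2+as)+I_3s\,(z^2-zz'sc+z'^2s^2), \tag{11}
$$

$$
\mu-A_{21}=\frac{az'}{D}\big(zz'-(I_1-I_3)sc\big). \tag{12}
$$

Every term on the right of (11) is nonnegative and the first is positive. Therefore *$A_{21}>0$ for every body and every $\theta$.*

### 2.4. The frequencies and the path on the plane

A *regular level* consists of values $(C,h)$ and an interval $[\theta_1,\theta_2]\subset(0,\pi)$ such that $V<h$ in its interior, while $V=h$ and $V'\ne0$ at its ends. Regular levels form an analytic manifold with local coordinates $y=(C,h)$.

Almost every initial condition lies on a regular level. Indeed, the vectors $C$ for which $Q_\theta(C)$ stays bounded as $\theta\to0$ form a linear subspace, and it is proper by (8). The same holds as $\theta\to\pi$. For $C$ outside these two subspaces, $V$ is unbounded near both poles, so each component of $\{V\le h\}$ is compact. It remains to discard the countably many critical values of the analytic function $V(\cdot,C)$. For fixed $(\theta,C)$ this excludes countably many values of $p$.

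On a regular level $\theta(t)$ has a period $T=2\pi/\omega_\theta$. Count time from a moment when $\theta=\theta_1$. Then $\theta(t)$ is even, so

$$
\varphi=\varphi_0+\omega_\varphi t+\varphi_*(t),\qquad \psi=\psi_0+\omega_\psi t+\psi_*(t),
$$

where $\varphi_*,\psi_*$ are odd and $T$-periodic. The angles $x=(x_0,x_1,x_2)=(\omega_\theta t,\ \varphi-\varphi_*,\ \psi-\psi_*)$, together with $y$, are analytic coordinates near the level. In these coordinates

$$
\dot x=(\omega_\theta,\omega_\varphi,\omega_\psi)(y),\qquad \dot y=0,
$$

and the involution

$$
G:(\theta,\varphi,\psi,p,q,r)\mapsto(\theta,-\varphi,-\psi,-p,q,r) \tag{13}
$$

becomes $(x,y)\mapsto(-x,y)$.

Finally, $\dot Z=(u-izp)e^{i\psi}$. Put $\Delta\psi=T\omega_\psi$. The displacements of $Z$ over consecutive periods differ by the factor $e^{i\Delta\psi}$. Summing the geometric series, we recover the criterion of [7]: *the motion is bounded if $\Delta\psi\notin2\pi\mathbb Z$.*

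## 3. Qualitative analysis of the motion

### 3.1. Critical points of the reduced potential

In Sections 3.1 and 3.2 we assume that $g>0$ and that $z$ is not constant. Fix a regular level $(C^0,h^0,[\theta_1,\theta_2])$. We find, arbitrarily close to $C^0$, an open disc $O$ of values of $C$ on which the critical points of $V$ in $[\theta_1,\theta_2]$ are nondegenerate, differ from the zeros of $z'$, and have distinct critical values.

The interval contains finitely many zeros of $z'$. At each of them $V'=\sigma N$, which vanishes only for $C$ on two lines. Take $C$ off all these lines. The critical points of $V(\cdot,\lambda C)$ then solve

$$
-\frac{Q'_\theta(C)}{gz'(\theta)}=\lambda^{-2}.
$$

They are nondegenerate when $\lambda^{-2}$ is a regular value of the left side. By Sard's theorem, such $\lambda$ exist arbitrarily close to 1. Hence on a small disc $O$ the critical points are analytic functions $\theta^j(C)$ with $z'(\theta^j)\ne0$. They satisfy

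$$
\frac{d}{d\lambda}\theta^j(\lambda C)\Big|_{\lambda=1}=\frac{2gz'}{V''}\ne0 .
$$

Consequently the pairs $(\theta^j(C),\lambda C)$ fill an open set, and we have the following principle.

**(H)** *If $\Phi(\theta,C)$ is homogeneous in $C$ and $\Phi(\theta^j(C),C)=0$ for an open set of $C$, then $\Phi$ vanishes on an open set of pairs $(\theta,C)$.*

Suppose that the critical values at $\theta^i$ and $\theta^j$, $i\ne j$, coincide throughout $O$. Differentiating along rays gives $Q_{\theta^i}(C)=Q_{\theta^j}(C)$, and therefore $z(\theta^i)=z(\theta^j)$. Since $z'(\theta^j)\neq0$, locally $\theta^j=\tau(\theta^i)$ for an analytic function $\tau$. By (H), the quadratic forms $Q_\theta$ and $Q_{\tau(\theta)}$ coincide for $\theta$ in an interval.

Comparing determinants in (8), we get $\tau(\theta)=\pi-\theta$. By analyticity $Q_\theta=Q_{\pi-\theta}$ on all of $(0,\pi)$, so $Q'_{\pi/2}=0$. This contradicts (6). After shrinking $O$, the critical values are therefore distinct.

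### 3.2. Nondegeneracy of the frequencies

Suppose that a relation

$$
k_0\omega_\theta+k_1\omega_\varphi+k_2\omega_\psi=0,\qquad (k_0,k_1,k_2)\in\mathbb R^3\setminus\{0\}, \tag{14}
$$

holds on a nonempty open set of regular levels. By analyticity it holds on a whole connected component. Since $\omega_\theta>0$, we have $(k_1,k_2)\ne0$. So the linear form

$$
L=k_1\dot\varphi+k_2\dot\psi=\ell_1\sigma+\ell_2N,\qquad \ell_2=k_1/D,
$$

is nonzero for every $\theta$. Relation (14) says that the time average of $L$ equals $-k_0\omega_\theta$.

Choose a level in this component and a disc $O$ as in Section 3.1. For $C\in O$, let $\theta_*(C)$ be the critical point with the largest critical value. Decrease $h$ from $h^0$ to this value. Until the limit is reached, the level stays regular and remains in the same component. There are two cases.

- If $\theta_*$ is a minimum, it is the only critical point. The oscillation shrinks to $\theta_*$, and $\omega_\theta^2\to V''(\theta_*)/\mu(\theta_*)$.
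- If $\theta_*$ is a maximum, then $\omega_\theta\to0$. No other critical point has the same value, so the time per period spent outside any neighbourhood of $\theta_*$ stays bounded.

In both cases the average of $L$ tends to its value at $\theta_*$. Hence $\mu L^2=k^2V''$ at $\theta_*(C)$, where $k=k_0$ in the first case and $k=0$ in the second.

At a critical point $g=-Q'/z'$, so $V''=Q''-Q'z''/z'$. The expression

$$
z'(\mu L^2-k^2Q'')+k^2z''Q'
$$

is analytic on $(0,\pi)\times\mathbb R^2$ and homogeneous in $C$. By (H) it vanishes identically. Using (6) and (9), we compare the coefficients of $\sigma^2$, $N^2$ and $\sigma N$:

$$
\mu\ell_1^2=k^2A_{21},\qquad \mu\ell_2^2=k^2A_{12},\qquad 2\mu\ell_1\ell_2=k^2\Big(\ln\Big|\frac W{z'}\Big|\Big)'. \tag{15}
$$

The first two equalities hold for all $\theta$ by continuity, and the third holds wherever $z'\ne0$.

Since $L\ne0$, we have $k\ne0$. The first equality and $A_{21}>0$ show that $\ell_1$ never vanishes. The second, taken at $\theta=\pi/2$, gives $k_1\ne0$, so $\ell_2$ never vanishes either. By the third, $|W/z'|$ is strictly monotone on each component of $\{z'\ne0\}$.

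But $|W/z'|$ tends to infinity at both ends of such a component. At an interior end $z'\to0$ while $W\ne0$. At a pole $W\to\infty$ while $z'$ is bounded. This contradiction proves the following.

**Theorem 1.** *Let an analytic body of revolution, other than a ball centred at its centre of mass, roll on a horizontal plane with $g>0$. Then no relation (14) holds on a nonempty open set of regular levels.*

### 3.3. Trajectories on a horizontal plane

By Theorem 1, each relation (14) with integer coefficients defines a proper analytic subset in each component of regular levels. Thus almost every level is free of resonances. In particular, the open set of initial conditions on regular levels with $\Delta\psi\notin2\pi\mathbb Z$ has full measure.

It remains to consider the ball $z\equiv R$. By (1), $\mathbf M$ is constant in space. Also $\mathbf v=R\,\boldsymbol\omega\times\boldsymbol\gamma$. The operator $\boldsymbol\omega\mapsto\mathbf M$ is symmetric, with spectrum in a fixed interval $[j_1,j_2]$, $j_1>0$. Hence

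$$
(\mathbf v,\mathbf M\times\boldsymbol\gamma)=R\big[(\mathbf M,\boldsymbol\omega)-(\mathbf M,\boldsymbol\gamma)(\boldsymbol\omega,\boldsymbol\gamma)\big]\ge R|\mathbf M|\Big(\frac{|\mathbf M|}{j_2}-\frac{|(\mathbf M,\boldsymbol\gamma)|}{j_1}\Big).
$$

All motions with $\mathbf M$ sufficiently close to horizontal are therefore unbounded. They form an open set, in agreement with [9].

**Theorem 2.** *For a heavy analytic body of revolution on a horizontal plane, almost all trajectories of the contact point are bounded if and only if the body is not a ball centred at its centre of mass. In that case the bounded motions contain an open set of full measure, and almost every motion densely fills a three-dimensional torus in $SO(3)\times\mathbb R^3$.*

**Remark 1.** Analyticity cannot be replaced by smoothness. Let $z$ be constant near $\pi/2$. Straight rolling along the equator has $V''=A_{12}N^2>0$, so nearby motions stay on this spherical belt. They are unbounded by the estimate above.

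**Remark 2.** Almost all trajectories are nevertheless bounded for *generic* smooth bodies. Fix $I_1,I_3$ and consider the Baire space of smooth even $2\pi$-periodic functions with $z>0$ and $z+z''>0$. The property of lying on a regular level with $\Delta\psi\notin2\pi\mathbb Z$ is open jointly in $z$ and the initial condition. By Fatou's lemma, the measure of the remaining initial conditions with $|\boldsymbol\omega|\le\Lambda$ is upper semicontinuous in $z$. It vanishes at nonconstant trigonometric polynomials, which are dense. Hence it vanishes for all integers $\Lambda$ on a dense $G_\delta$ set of bodies.

### 3.4. Asymmetric bodies and slightly inclined planes

We use the reversible KAM theorem under Rüssmann's nondegeneracy condition [12, 13]; see also [14, Section 5].

> Let $\mathcal D\subset\mathbb R^l$ be a closed ball, and let $\Omega:\mathcal D\to\mathbb R^n$ be analytic, with image in no hyperplane through the origin. Fix $\delta>0$ and a complex neighbourhood of $\mathbb T^n\times\mathcal D$. Let the real system $\dot x=\Omega(y)+f_1$, $\dot y=f_2$ be reversible under $(x,y)\mapsto(-x,y)$, with $f_1,f_2$ holomorphic and sufficiently small in that neighbourhood. Then $\mathbb T^n\times\mathcal D$, except for a set of measure less than $\delta$, is covered by invariant tori
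> $$x=\xi+U_1(\xi),\qquad y=U_2(\xi),\qquad \dot\xi=\nu .$$
> Here $U_1,U_2$ are analytic on $\mathbb T^n$, and $\nu$ is Diophantine: $|(k,\nu)|\ge\mathrm{const}\,|k|^{-\kappa}$ for some $\kappa$ and all $k\in\mathbb Z^n\setminus\{0\}$.

Call $(\zeta_\varepsilon,\mathbf I_\varepsilon,\mathbf g_\varepsilon)$, $\varepsilon\in\mathbb R^d$, an *admissible family* if:

1. the data are jointly analytic in $\varepsilon$ and $\boldsymbol\gamma$ for small $\varepsilon$ and $0<\theta<\pi$;
2. at $\varepsilon=0$ they describe a body and a plane as in Theorem 1;
3. $\zeta_\varepsilon$ and $\mathbf I_\varepsilon$ are invariant under reversal of the first body axis;
4. $\mathbf g_\varepsilon$ lies in the coordinate plane $X=0$, so that $OX$ is horizontal.

Examples are a disk whose centre of mass is displaced along a principal axis, a nearly circular elliptic plate, and a triaxial ellipsoid near a nonspherical spheroid. The plane may be tilted at the same time.

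Let $\mathcal R=\mathcal R_z(\psi)\mathcal R_x(\theta)\mathcal R_z(\varphi)$ be the orientation matrix, and let $S=\mathrm{diag}(-1,1,1)$. By conditions 3 and 4 and invariance under time reversal, $S\mathcal R(-t)S$ is a motion whenever $\mathcal R(t)$ is. Conjugation by $S$ changes the signs of $\varphi$ and $\psi$ and preserves $\theta$. So the perturbed system is reversible under (13).

Up to an arbitrarily small measure, the set $\{|\boldsymbol\omega|\le\Lambda\}$ is covered by finitely many coordinate blocks $\mathbb T^3\times\mathcal D$ from Section 2.4. On a complex neighbourhood of each block, the perturbation tends uniformly to zero with $\varepsilon$. Theorem 1 is exactly the required nondegeneracy condition. Hence the measure of the initial conditions in $\{|\boldsymbol\omega|\le\Lambda\}$ that do not lie on Diophantine tori tends to zero.

On such a torus $\dot Z$ is an analytic function of $\xi$. Integrating its Fourier series gives

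$$
Z(t)=wt+O(1), \tag{16}
$$

where $w$ is the mean of $\dot Z$. It remains to examine $w$.

*Inclined plane.* The kinetic energy and $\zeta$ are bounded on the torus. By conservation of energy, $Y$ is bounded too. Thus $w$ is real, that is, directed along a level line of the plane.

*Horizontal plane.* The system is now invariant under $x_2\mapsto x_2+\pi$. We apply the KAM theorem to the quotient system, whose angles are $(x_0,x_1,2x_2)$. It is still reversible and nondegenerate.

The velocity $\dot Z$ equals $e^{ix_2}$ times an analytic function of $(x_0,x_1,y)$. On a torus of the quotient system we therefore have

$$
\dot Z=e^{i\nu_2t/2}\sum_{k\in\mathbb Z^3}F_ke^{i(k,\nu)t},
$$

with exponentially decreasing $F_k$. Each frequency here is half the product of $\nu$ with the nonzero integer vector $(2k_0,2k_1,2k_2+1)$. By the Diophantine condition, the integrated series converges absolutely. Thus $w=0$.

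Call a motion *non-descending* if it exists for all time, keeps $\theta$ away from $0$ and $\pi$, and satisfies (16) with real $w$. During such a motion the height of the body stays bounded, and a disk never falls flat. We have proved the following.

**Theorem 3.** *Fix an admissible family and $\Lambda>0$. All initial conditions with $|\boldsymbol\omega|\le\Lambda$, except for a set whose measure tends to zero as $\varepsilon\to0$, give non-descending motions. For those $\varepsilon$ for which the plane is horizontal, they give bounded trajectories of the contact point.*

**Remark 3.** The centred ball is again an exception. On an inclined plane its vector $\mathbf M$ has the constant nonzero derivative $R\boldsymbol\gamma\times\mathbf g$ in space. Its kinetic energy grows quadratically, so every motion descends, however small the slope.

### 3.5. A plane of arbitrary slope

Return to an analytic body of revolution and assume that

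$$
I_3+a^2+ba'>0\ \text{ on }(0,\pi),\qquad\text{and neither } z \text{ nor } z^2-(I_1-I_3)s^2 \text{ is constant}. \tag{17}
$$

The inequality holds for every body with an equatorial plane of symmetry, because then $bc\ge0$ and so $ba'\ge0$. Direct substitution shows that all of (17) holds for:

- every flat disk ($z=Rs$, $I_3=2I_1$);
- every torus ($z=Rs+R_0$);
- every homogeneous spheroid other than a ball;
- every unbalanced Routh sphere ($z=R+dc$, $0<|d|<R$).

Rescaling time turns the set $\{|\boldsymbol\omega|\le\Lambda\}$ into $\{|\boldsymbol\omega|\le1\}$ and replaces $\mathbf g$ by $\mathbf g/\Lambda^2$. For large $\Lambda$ we thus have a small $G$-reversible perturbation of the problem with $g=0$.

Neither the equations nor $\dot Z$ contain $\varphi$, so only the angles $(x_0,x_2)$ are needed. The argument of Section 3.4 applies once we show that, *for $g=0$, the function $\Delta\psi$ is not constant on any open set of regular levels.*

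First, the function $\Gamma=A_{21}/\mu$ is not constant. By (12) and the bounds $D\ge I_3s$ and $D\ge za$, we have $|1-\Gamma|\le\mathrm{const}\,|z'|$. The formula $z'=ac-bs$, with $a\ge0$ and $b$ bounded, shows that $z'$ cannot stay away from zero on $(0,\pi)$. So a constant $\Gamma$ would equal 1. By (12) and analyticity, this would force $z'\equiv0$ or $zz'\equiv(I_1-I_3)sc$. Both are excluded by (17).

For $g=0$ we have $V'=\sigma N$. By (10) and (17), $A_{12}>0$. So (9) shows that every critical point is a nondegenerate minimum, and a regular level contains exactly one critical point $\theta_*(C)$. The function $\theta_*(C)$ is analytic. It is not locally constant, because for fixed $\theta$ the form $\sigma N$ vanishes only on two lines.

Suppose that $\Delta\psi$ is constant on an open set of levels. By analyticity it keeps that value as $h$ decreases to $V(\theta_*)$, for all $C$ in an open set. Exactly one of $N$ and $\sigma$ vanishes at $\theta_*$, and locally it is the same one.

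*Case $N(\theta_*)=0$.* Here $V''=A_{21}\sigma^2$, so $(\Delta\psi/2\pi)^2\to1/\Gamma(\theta_*)$. This limit is not constant in $C$, which is a contradiction.

*Case $\sigma(\theta_*)=0$.* Here $\Delta\psi\to0$, so the constant value is zero. The form $N$ does not vanish on the interval of oscillation. Put

$$
P=\sqrt\mu\,p,\qquad n=\frac N{\sqrt\mu},\qquad \Theta=\frac1{\sqrt\mu}\Big(A_{22}-\frac{\mu'}{2\mu}\Big),\qquad \Gamma_*=\Gamma(\theta_*).
$$

The equations of motion give $\dot P=-\sigma n$ and $\dot n=P(\Gamma\sigma+\Theta n)$. Hence

$$
\frac1{\sqrt{\Gamma_*}}\frac d{dt}\arctan\frac{\sqrt{\Gamma_*}\,P}{n}
=-\sigma-\frac{P^2\big[(\Gamma-\Gamma_*)\sigma+\Theta n\big]}{n^2+\Gamma_*P^2}.
$$

The arctangent is periodic, so

$$
\Delta\psi=-\int_0^T\frac{P^2\big[(\Gamma-\Gamma_*)\sigma+\Theta n\big]}{n^2+\Gamma_*P^2}\,dt. \tag{18}
$$

If $\Theta\not\equiv0$, choose $C$ with $\Theta(\theta_*)\ne0$. If $\Theta\equiv0$, choose $C$ with $\Gamma'(\theta_*)\ne0$, and note that $\sigma'(\theta_*)=A_{12}N\ne0$. In either case the bracket in (18) has one strict sign in a punctured neighbourhood of $\theta_*$. So $\Delta\psi\ne0$ for small oscillations, which is again a contradiction.

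The KAM theorem and the energy argument of Section 3.4 now give our last result.

**Theorem 4.** *Let an analytic body of revolution satisfying (17), for example any flat disk, roll on a plane of arbitrary slope. Among the initial conditions with $|\boldsymbol\omega|\le\Lambda$, the proportion giving non-descending motions tends to 1 as $\Lambda\to\infty$.*

**Remark 4.** In Theorems 3 and 4 the exceptional set has small measure or small density. We do not claim that it has measure zero, and we do not compute the horizontal drift $w$.
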